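\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,array}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\RP}{{\mathbb R}P}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\disp}{disp}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Volume and displacement of involutions]{Volume and displacement of involutions on spheres with a lower curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

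\begin{abstract}
We prove that the volume of a Riemannian $n$-sphere has a positive lower bound which depends only on the dimension, a lower bound on the sectional curvature, an upper bound on the diameter and the least displacement of a continuous involution.
Without curvature assumption, such a bound holds in dimension two by a result of Berger and fails in higher dimension by a result of Croke.
Our bound follows from a Borsuk--Ulam theorem for collapsing spheres.
We also show that no such bound exists for maps of order four when $n\geq 3$, even in nonnegative curvature.
This answers in the negative a question of Dibble and Hoisington for general maps.
Finally, we show on the four-sphere that the diameter bound cannot be removed and that the sectional curvature cannot be replaced with the Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the following problem: if every point of a Riemannian sphere is far from its antipode, must the volume of the sphere be large?
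Here, the antipodal map is not assumed to preserve the metric.
Given a continuous map $\alpha:M\to M$ of a closed Riemannian manifold, define its \emph{displacement} as
\[
\disp(\alpha)=\min\{ d(x,\alpha(x)) \mid x\in M\}.
\]

Berger~\cite{berger} proved in 1977 that every smooth involution~$\alpha$ of a Riemannian two-sphere satisfies
\begin{equation} \label{eq:berger}
\area(S^2)\geq \tfrac12 \disp(\alpha)^2,
\end{equation}
and used this inequality to bound the volume of a three-manifold in terms of its injectivity radius; see also the survey~\cite{CK}.
On the three-sphere, Croke~\cite{cro02} obtained a lower bound on the volume which involves both the displacement and the length of the shortest closed geodesic.
The displacement alone is not enough: for every $n\geq3$, there are metrics on~$S^n$ of arbitrarily small volume for which the antipodal map has displacement at least one; see~\cite{cro08}.

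Recently, Dibble and Hoisington~\cite{DH} showed that every continuous self-map~$\alpha$ of a closed convex hypersurface $M\subseteq\R^{n+1}$ satisfies $\vol(M)\geq h_n\disp(\alpha)^n$ for some $h_n>0$.
They asked whether convexity can be replaced with intrinsic assumptions; see~\cite[Question~1.4]{DH}.
Namely, is there a constant $h=h(n,K,D)>0$ such that
\begin{equation} \label{eq:DH}
\vol(S^n)\geq h \, \disp(\alpha)^n
\end{equation}
for every metric on~$S^n$ with $\sec\geq K$ and $\diam\leq D$, and for every continuous map, or every involution,~$\alpha$?

\medskip

We determine in every dimension whether the displacement bounds the volume from below under these assumptions.
The answer is not the same for involutions and for general maps.
Our main result concerns involutions.

\begin{theorem} \label{theo:main}
For every $n\geq2$, $K\in\R$, $D>0$ and $\mu>0$, there exists $v=v(n,K,D,\mu)>0$ with the following property.
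Let $M$ be a closed Riemannian $n$-manifold with the mod~$2$ homology of~$S^n$ such that $\sec\geq K$ and $\diam(M)\leq D$.
If $M$ admits a continuous involution~$\alpha$ with $\disp(\alpha)\geq\mu$, then
\[
\vol(M)\geq v.
\]
\end{theorem}

The constant~$v$ comes from a compactness argument.
After scaling, the theorem yields~\eqref{eq:DH} for involutions, with a constant depending also on an upper bound for $\diam(M)/\disp(\alpha)$.
We do not prove that $v$ can be taken proportional to~$\mu^n$ as $\mu$ tends to zero, and this quantitative part of the question for involutions remains open.

\medskip

Theorem~\ref{theo:main} is a consequence of a Borsuk--Ulam theorem for collapsing spheres.
Like the Bourgin--Yang theorem~\cite{yang}, it also estimates the size of the set of near coincidences.
For a free involution~$\alpha$ of~$M$, denote by $w\in H^1(M/\alpha;\Z_2)$ the class of the double cover $M\to M/\alpha$.

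\begin{theorem} \label{theo:BU}
Let $(M_i)$ be a sequence of closed Riemannian $n$-manifolds with the mod~$2$ homology of~$S^n$ and $\sec\geq K$, which converges in the Gromov--Hausdorff topology to a compact space~$X$ of dimension $k<n$.
Let $\alpha_i$ be a free continuous involution of~$M_i$.
Then, for every $\varepsilon>0$ and every $i$ large enough, the class~$w^{n-k}$ does not vanish on
\[
\{x\in M_i \mid d(x,\alpha_i(x))<\varepsilon\}/\alpha_i .
\]
In particular, $\disp(\alpha_i)$ tends to zero.
\end{theorem}

For general maps, the answer to the question of Dibble and Hoisington is negative.
The counterexamples are elementary.

\begin{theorem} \label{theo:four}
For every $n\geq3$, there exist metrics on~$S^n$ with $\sec\geq0$, $\diam\leq\pi$ and arbitrarily small volume, which admit an isometry~$\alpha$ of order four with $\disp(\alpha)\geq\frac{\pi}{2}$.
\end{theorem}

Our last result shows the role of the two geometric assumptions in Theorem~\ref{theo:main}.

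\begin{theorem} \label{theo:S4}
There exist metrics on~$S^4$ of arbitrarily small volume, for which the antipodal map has displacement at least one, in each of the following classes.
\begin{enumerate}
\item The metrics with $\sec\geq-1$. \label{S4sec}
\item The metrics with $\Ric\geq-1$ and $\diam\leq D_0$, where $D_0$ is a universal constant. \label{S4ric}
\end{enumerate}
\end{theorem}

The table below records whether a lower bound on the displacement implies a lower bound on the volume of~$S^n$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|}
\hline
assumptions & involutions & continuous maps \\
\hline\hline
$\sec\geq K$ and $\diam\leq D$ & yes for every $n$ & no for $n\geq3$ \\
\hline
$\sec\geq K$ & no for $n=4$ & no for $n\geq3$ \\
\hline
$\Ric\geq K$ and $\diam\leq D$ & no for $n=4$ & no for $n\geq3$ \\
\hline
\end{tabular}
\end{center}

\medskip

When the limit~$X$ is a manifold, Theorem~\ref{theo:BU} is essentially the theorem of Conner and Floyd~\cite[\S33]{CF} on maps from a sphere to a manifold of lower dimension.
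Their proof uses the equivariant class dual to the diagonal of the target, and we follow this scheme.
However, their theorem is false when the target is only an Alexandrov space; see Remark~\ref{rem:cone}.
Thus, the proof has to use the way in which the manifolds~$M_i$ approach the singular set of~$X$.
The geometric input is a bound on the local homology of collapsing manifolds due to Kapovitch~\cite{kap}.
We use it to show that the diagonal class, which is only defined over the manifold part of~$X$, extends across the singular set once it is pulled back.

Throughout the article, homology and cohomology are taken with coefficients in~$\Z_2$.

\section{Alexandrov spaces and collapse} \label{sec:alex}

We collect here the classical facts about Alexandrov spaces used in the proof.
All Alexandrov spaces are finite-dimensional with curvature bounded from below.
Their topological and Hausdorff dimensions agree.

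\begin{theorem}[\cite{BGP}, \cite{per91}, \cite{per94}] \label{theo:alex}
The following statements hold.
\begin{enumerate}
\item Every sequence of closed Riemannian $n$-manifolds with $\sec\geq K$ and $\diam\leq D$ subconverges to a compact Alexandrov space. If the volumes tend to zero, the limit has dimension less than~$n$. \label{alex1}
\item An Alexandrov space of dimension $k\geq1$ is locally contractible. At every point, its space of directions is compact, has positive $(k-1)$-dimensional Hausdorff measure, and contains the directions of geodesics as a dense subset. \label{alex2}
\item The double of an Alexandrov space with nonempty boundary is an Alexandrov space without boundary. \label{alex3}
\item In a $k$-dimensional Alexandrov space without boundary, the points with no neighborhood homeomorphic to~$\R^k$ form a closed set of topological dimension at most $k-2$. \label{alex4}
\end{enumerate}
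\end{theorem}

In Sections~\ref{sec:alex}--\ref{sec:proof}, we fix a sequence~$(M_i)$ of closed Riemannian $n$-manifolds with $\sec\geq K$ converging to a compact space~$X$ of dimension~$k$, where $1\leq k<n$.
We can assume that $K<0$.

The convergence is realized by $\varepsilon_i$-approximations $f_i:M_i\to X$ with $\varepsilon_i\to0$, and these maps can be chosen continuous.
Indeed, $X$ is compact, finite-dimensional and locally contractible, so it embeds in some Euclidean space as a retract of a neighborhood.
It suffices to interpolate the values of an approximation on a fine net of~$M_i$ with a partition of unity, and to compose with the retraction.

Let $Y=X$ if $X$ has no boundary, and let $Y$ be the double of~$X$ otherwise.
In both cases, $X$ is isometrically embedded in~$Y$ and we regard~$f_i$ as a map to~$Y$.
Denote by $S\subseteq Y$ the set of non-manifold points of~$Y$.
It is closed and
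\begin{equation} \label{eq:dimS}
\dim S\leq k-2.
\end{equation}

\section{Local topology of collapsing manifolds} \label{sec:local}

The following proposition is a version of a theorem of Kapovitch~\cite{kap}, which builds on the concave functions of Perelman~\cite{per94}.
We include a proof of the precise form we need.
It uses partial convexity in the sense of Wu~\cite{wu} and the Riemannian convolution of Greene and Wu~\cite{GW}.

\begin{proposition} \label{prop:local}
Let $x_i\in M_i$ converge to $x\in X$.
For every $r>0$, there exists $r'>0$ such that, for $i$ large enough, there is an open set~$U_i$ with
\[
B(x_i,r')\subseteq U_i\subseteq B(x_i,r)
\]
and $H_q(U_i)=0$ for every $q>n-k$.
\end{proposition}

\begin{proof}
Let $p=n-k+1$.
We will construct a Morse function whose Hessian has positive trace on every tangent $p$-plane.

\medskip

Given $\delta\in(0,\frac{\pi}{12})$, take a maximal $3\delta$-separated set of directions of geodesics at~$x$, and denote by~$N$ its cardinality.
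By Theorem~\ref{theo:alex}.\eqref{alex2}, the number~$N$ is at least a fixed positive multiple of~$\delta^{1-k}$.
Hence, we can fix~$\delta$ so small that $\R^{k-1}$ does not contain $N$ unit vectors with pairwise angles at least~$\delta$.
(This is automatic when $k=1$.)
The orthogonal complement of a $p$-plane of~$\R^n$ has dimension $k-1$.
By compactness, there is a constant $c>0$ such that
\begin{equation} \label{eq:proj}
\sum_{j=1}^N |\mathrm{pr}_E(v_j)|^2\geq c
\end{equation}
for every $p$-plane $E\subseteq\R^n$ and all unit vectors $v_1,\dots,v_N\in\R^n$ with pairwise angles at least~$\delta$.

Choose points $q_1,\dots,q_N\neq x$ on geodesics with these $N$ directions, close enough to~$x$ for the comparison angles at~$x$ between any two of them to be at least~$2\delta$.
Every geodesic issued from~$x$ makes an angle less than~$\frac{\pi}{4}$ with one of the chosen directions.
By hinge comparison,
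\begin{equation} \label{eq:max}
\max_j \big(d(q_j,x)-d(q_j,y)\big)\geq\tfrac12\, d(x,y)
\end{equation}
for every $y\in X$ close enough to~$x$.

Take points $q_j^i\in M_i$ converging to~$q_j$ and define on~$M_i$ the functions
\[
t_j=d(q_j^i,x_i)-d(q_j^i,\cdot).
\]
Note that $|t_j|\leq d(x_i,\cdot)$.
For $\rho>0$ small enough, and then for $i$ large enough, the following properties hold.
\begin{enumerate}
\item[(a)] Almost everywhere on $B(x_i,3\rho)$, the gradients of the functions~$t_j$ are unit vectors with pairwise angles at least~$\delta$.
\item[(b)] On $B(x_i,3\rho)$, we have $\Hess t_j\geq-C g_i$ in the sense of distributions, where $g_i$ is the metric of~$M_i$ and $C>0$ does not depend on~$\rho$ or~$i$.
\item[(c)] At every point at distance~$\rho$ from~$x_i$, we have $\max_j t_j\geq\rho/3$.
\end{enumerate}
Indeed, (a) follows from Toponogov's theorem and the continuity of comparison angles, (b) from the Hessian comparison theorem, and (c) from~\eqref{eq:max}.

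\medskip

Let $\Lambda=3\log(4N)$ and $\lambda=\Lambda/\rho$.
Consider the Lipschitz function
\[
h=\sum_{j=1}^N e^{\lambda t_j}.
\]
By~(c), we have $h\geq4N$ at distance~$\rho$ from~$x_i$.
Moreover, $h\leq2N$ on $B(x_i,r')$, where $r'=\rho\log(2)/\Lambda$.
By~(b), on $B(x_i,3\rho)$,
\[
\Hess h\geq A:=\lambda^2e^{-3\Lambda}\sum_{j=1}^N dt_j\otimes dt_j-\lambda e^{3\Lambda}NC\,g_i .
\]
The tensor~$A$ is bounded and measurable.
By~(a) and~\eqref{eq:proj}, at almost every point, its trace on every $p$-plane is at least
\[
\lambda\big(\lambda e^{-3\Lambda}c-ne^{3\Lambda}NC\big).
\]
Fix $\rho<r$ so small that this number is at least~$2$, and fix $i$ large enough.

\medskip

Let us smooth out~$h$.
Let $\chi$ be a smooth radial probability density with compact support in~$\R^n$.
For $s>0$ small enough, the function
\[
h_s(y)=\int_{T_yM_i}h(\exp_y(sv))\,\chi(v)\,dv
\]
is smooth, and it converges uniformly to~$h$ as $s\to0$.
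In a local orthonormal frame, $h_s$ is an average of functions $h\circ\varphi$, where the maps $\varphi:y\mapsto\exp_y(sv)$ converge to the identity in the $C^2$-topology, uniformly in~$v$.
Since $h$ is Lipschitz, we have
\[
\Hess(h\circ\varphi)\geq\varphi^*A-o(1)\,g_i
\]
on $B(x_i,2\rho)$.
Since $A$ is bounded and $d\varphi$ is almost isometric, the right-hand side has trace at least $2-o(1)$ on every $p$-plane, almost everywhere.
This condition is preserved by averaging.
Thus, for $s$ small enough, $\Hess h_s$ has trace at least~$1$ on every $p$-plane tangent to $B(x_i,2\rho)$.

After a $C^2$-small perturbation, we obtain a Morse function~$\tilde h$ with $|\tilde h-h|<N$ whose Hessian has positive trace on these planes.
In particular, its critical points in $B(x_i,2\rho)$ have index at most $p-1=n-k$.
Define
\[
U_i=\{y\in B(x_i,\rho) \mid \tilde h(y)<3N\}.
\]
This set contains $B(x_i,r')$.
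Since $\tilde h>3N$ at distance~$\rho$ from~$x_i$, the sets $U_i\cap\{\tilde h\leq a\}$ with $a<3N$ are compact.
By Morse theory, $U_i$ has the homotopy type of a complex of dimension at most $n-k$.
\end{proof}

\section{The twisted product associated with an involution} \label{sec:twisted}

Suppose now that $M_i$ has the mod~$2$ homology of~$S^n$ and carries a free continuous involution~$\alpha_i$.
The quotient $B_i=M_i/\alpha_i$ is a closed topological $n$-manifold.
The Gysin sequence of the double cover shows that $w^n\neq0$ in $H^n(B_i)$.

\begin{definition}
The \emph{twisted product} associated with~$\alpha_i$ is the closed topological $3n$-manifold
\[
P_i=(M_i\times M_i\times M_i)/\Z_2,
\]
where $\Z_2$ acts freely by $(x,y,z)\mapsto(y,x,\alpha_i(z))$.
\end{definition}

The last coordinate defines a fiber bundle $\pi:P_i\to B_i$ with fiber $M_i\times M_i$.
This fiber is connected and has no cohomology in degrees $1,\dots,n-1$.
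Since $k<n$, the Serre spectral sequence shows that $\pi^*:H^k(B_i)\to H^k(P_i)$ is onto.
Therefore, any two sections $s_0$, $s_1$ of~$\pi$ satisfy
\begin{equation} \label{eq:sections}
s_0^*u=s_1^*u \quad\mbox{for every } u\in H^k(P_i).
\end{equation}

For $T\subseteq Y$, let $\Delta_T=\{(y,y)\mid y\in T\}$.
By a neighborhood of~$\Delta_T$, we always mean an open subset of $Y\times Y$ which contains~$\Delta_T$ and is invariant under the exchange of the two factors.
Such a set~$V$ defines an open subset
\[
P_i(V)=\{[x,y,z]\in P_i \mid (f_i(x),f_i(y))\in V\}.
\]
This construction commutes with unions and intersections.

\begin{proposition} \label{prop:vanish}
Let $T\subseteq Y$ be a closed subset of topological dimension at most~$m$, where $m\geq-1$, and let $q>3n-2k+m$.
Then every neighborhood~$V$ of~$\Delta_T$ contains a neighborhood~$V'$ of~$\Delta_T$ such that the homomorphism
\begin{equation} \label{eq:zero}
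H_q(P_i(V'))\to H_q(P_i(V))
\end{equation}
is zero for $i$ large enough.
\end{proposition}

\begin{proof}
We argue by induction on~$m$.
If $m=-1$, the set~$T$ is empty and we take $V'=\emptyset$.
Suppose that $m\geq0$, and fix $V$ and~$q$.
Say that a closed subset $T'\subseteq T$ is \emph{negligible} if $\Delta_{T'}$ has a neighborhood $V'\subseteq V$ for which~\eqref{eq:zero} is zero for $i$ large enough.
We need to show that $T$ is negligible.

\begin{claim} \label{claim:point}
Every point $y\in T$ lies in an open set $O\subseteq Y$ such that all closed subsets of~$T$ contained in~$O$ are negligible.
\end{claim}

\begin{proof}
If $y\notin X$, take $O$ disjoint from~$X$ with $O\times O\subseteq V$.
Then $P_i(O\times O)$ is empty.

If $y\in X$, take $y_i\in M_i$ converging to~$y$, and $r>0$ such that $f_i\times f_i$ maps $B(y_i,r)\times B(y_i,r)$ into~$V$ for $i$ large enough.
Let $r'$ and~$U_i$ be given by Proposition~\ref{prop:local}.
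Choose a ball~$O$ around~$y$ of radius less than~$r'/2$ with $O\times O\subseteq V$.
For $i$ large enough, $f_i^{-1}(O)\subseteq U_i$, hence
\[
P_i(O\times O)\subseteq(U_i\times U_i\times M_i)/\Z_2\subseteq P_i(V).
\]
The middle space is a bundle over the $n$-manifold~$B_i$ whose fiber $U_i\times U_i$ has no homology above degree $2(n-k)$.
By the Serre spectral sequence, it has no homology above degree $3n-2k$.
Since $q>3n-2k$, we can take $V'=O\times O$.
\end{proof}

\begin{claim} \label{claim:union}
If $T_1$ and $T_2$ are negligible and $\dim(T_1\cap T_2)\leq m-1$, then $T_1\cup T_2$ is negligible.
\end{claim}

\begin{proof}
Let $V_1,V_2\subseteq V$ be neighborhoods of $\Delta_{T_1}$, $\Delta_{T_2}$ as in the definition.
By induction, there is a neighborhood $V_0\subseteq V_1\cap V_2$ of $\Delta_{T_1\cap T_2}$ such that
\[
H_{q-1}(P_i(V_0))\to H_{q-1}(P_i(V_1\cap V_2))
\]
is zero for $i$ large enough.
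By compactness, there are neighborhoods $V'_j\subseteq V_j$ of~$\Delta_{T_j}$ with $V'_1\cap V'_2\subseteq V_0$.

Take a class in $H_q(P_i(V'_1\cup V'_2))$ and consider its image in $H_q(P_i(V_1\cup V_2))$.
By naturality of the Mayer--Vietoris sequence, the boundary of this image in $H_{q-1}(P_i(V_1\cap V_2))$ comes from $P_i(V'_1\cap V'_2)$, and so it vanishes.
Thus, the image is the sum of a class coming from~$P_i(V_1)$ and a class coming from~$P_i(V_2)$.
Both vanish in $H_q(P_i(V))$.
\end{proof}

We use the following two facts from dimension theory; see~\cite{HW}.
Every point of~$T$ has arbitrarily small open neighborhoods in~$T$ whose boundaries in~$T$ have dimension at most $m-1$.
A finite union of closed sets of dimension at most $m-1$ has dimension at most $m-1$.

Cover~$T$ with finitely many such neighborhoods $O_1,\dots,O_l$, each having its closure in one of the open sets of Claim~\ref{claim:point}.
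The closed sets
\[
T_j=\overline{O}_j\setminus(O_1\cup\dots\cup O_{j-1})
\]
are negligible and cover~$T$.
The intersection of~$T_j$ with $T_1\cup\dots\cup T_{j-1}$ lies in $\partial O_1\cup\dots\cup\partial O_{j-1}$, so it has dimension at most $m-1$.
Applying Claim~\ref{claim:union} repeatedly, we deduce that $T$ is negligible.
\end{proof}

\section{Proof of the main theorem} \label{sec:proof}

We first establish the Borsuk--Ulam theorem for collapsing spheres, and then derive the volume bound.

\begin{proof}[Proof of Theorem~\ref{theo:BU}]
If $k=0$, then $\diam(M_i)<\varepsilon$ for $i$ large enough and the statement reduces to $w^n\neq0$.
Assume that $k\geq1$ and keep the notation of the previous sections.

By~\eqref{eq:dimS}, there is a point $y\in X\setminus S$.
Take $p_i\in M_i$ such that $y_i=f_i(p_i)$ converges to~$y$.
Choose a neighborhood~$V$ of~$\Delta_S$ whose closure does not contain~$(y,y)$ and such that
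\begin{equation} \label{eq:V}
d(a,b)<\varepsilon/4 \quad\mbox{for every } (a,b)\in V.
\end{equation}
Apply Proposition~\ref{prop:vanish} with $T=S$, $m=k-2$ and $q=3n-k-1$.
This gives a neighborhood $V'\subseteq V$ of~$\Delta_S$.
By Poincar\'e duality in the $3n$-manifold~$P_i$, the homomorphism
\begin{equation} \label{eq:Hc}
H^{k+1}_c(P_i(V'))\to H^{k+1}_c(P_i(V))
\end{equation}
is zero for $i$ large enough.
We fix such an index~$i$, also large enough to ensure that $y_i\notin S$, that $(y_i,y_i)\notin V$, and that $f_i$ changes distances by less than~$\varepsilon/4$.

\medskip

Let us define the diagonal class over the manifold part $Y_0=Y\setminus S$.
Consider
\[
Q=(Y\times Y\times M_i)/\Z_2 \quad\mbox{and}\quad Q_0=(Y_0\times Y_0\times M_i)/\Z_2,
\]
where $\Z_2$ exchanges the first two factors and acts by~$\alpha_i$ on the last one.
The open subset~$Q_0$ of~$Q$ is a topological manifold, and $\Delta_{Y_0}\times B_i$ is a properly embedded submanifold of~$Q_0$ of codimension~$k$.
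Its Poincar\'e dual is a class of degree~$k$ on~$Q_0$ relative to the complement of $\Delta_{Y_0}\times B_i$.
By excision, it induces a class
\[
\tau\in H^k(Q\setminus(\Delta_S\times B_i))
\]
which vanishes on $Q\setminus(\Delta_Y\times B_i)$.

The restriction of~$\tau$ to $\{(y_i,y_i)\}\times B_i$ is equal to~$w^k$.
Indeed, take a chart~$\R^k$ of~$Y_0$ around~$y_i$ and use the coordinates $(a+b,a-b)$ on $\R^k\times\R^k$.
They identify $(\R^k\times\R^k\times M_i)/\Z_2$ with the product of~$\R^k$ and the total space of~$\xi^{\oplus k}$, where $\xi$ is the line bundle over~$B_i$ with $w_1(\xi)=w$.
The diagonal corresponds to the zero section.
Thus, $\tau$ is induced there by the Thom class of~$\xi^{\oplus k}$, whose restriction to the zero section is $w_k(\xi^{\oplus k})=w^k$.

\medskip

Let us pull back this class and extend it.
Define $\Phi:P_i\to Q$ by
\[
\Phi([x,x',z])=[f_i(x),f_i(x'),z].
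\]
The set $C=\Phi^{-1}(\Delta_S\times B_i)$ is a compact subset of~$P_i(V')$, and $\Phi^*\tau$ lies in $H^k(P_i\setminus C)$.
Its coboundary lies in $H^{k+1}(P_i,P_i\setminus C)$, and so defines an element of $H^{k+1}_c(P_i(V'))$.
Since~\eqref{eq:Hc} is zero, there is a compact set~$Z$ with $C\subseteq Z\subseteq P_i(V)$ such that this coboundary vanishes in $H^{k+1}(P_i,P_i\setminus Z)$.
By the exact sequence of the pair, there exists a class $u\in H^k(P_i)$ which agrees with~$\Phi^*\tau$ on $P_i\setminus Z$.

\medskip

Now, consider the two sections of $\pi:P_i\to B_i$ given by
\[
s_0([z])=[p_i,p_i,z] \quad\mbox{and}\quad s_1([z])=[z,\alpha_i(z),z].
\]
The section~$s_0$ avoids~$P_i(V)$, and $\Phi\circ s_0$ is the inclusion of $\{(y_i,y_i)\}\times B_i$.
Hence, $s_0^*u=w^k$.
By~\eqref{eq:sections}, we obtain
\[
s_1^*u=w^k.
\]
The manifold~$B_i$ is covered by the two open sets
\[
\Omega=\{[z]\mid d(z,\alpha_i(z))>\varepsilon/2\} \quad\mbox{and}\quad \Omega'=\{[z]\mid d(z,\alpha_i(z))<\varepsilon\}.
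\]
For $[z]\in\Omega$, the points $f_i(z)$ and $f_i(\alpha_i(z))$ are at distance greater than~$\varepsilon/4$.
By~\eqref{eq:V}, the set $s_1(\Omega)$ avoids~$P_i(V)$, and its image under~$\Phi$ avoids $\Delta_Y\times B_i$.
It follows that $w^k=s_1^*u$ vanishes on~$\Omega$.
If $w^{n-k}$ vanished on~$\Omega'$, the cup product~$w^n$ would vanish on $\Omega\cup\Omega'=B_i$, which is not the case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Suppose that no such~$v$ exists.
Then there is a sequence $(M_i,\alpha_i)$ satisfying the assumptions of the theorem with $\vol(M_i)\to0$.
The involutions~$\alpha_i$ are free since $\disp(\alpha_i)\geq\mu$.
By Theorem~\ref{theo:alex}.\eqref{alex1}, a subsequence of~$(M_i)$ converges to a compact space of dimension less than~$n$.
By Theorem~\ref{theo:BU}, $\disp(\alpha_i)$ tends to zero along this subsequence, which is a contradiction.
\end{proof}

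\begin{remark}
The metrics with $\sec\geq0$ form a scale-invariant class.
Hence, for every $\eta>0$, a nonnegatively curved $n$-sphere with an involution of displacement at least $\eta\diam(S^n)$ satisfies
\[
\vol(S^n)\geq v(n,0,1,\eta)\,\diam(S^n)^n.
\]
\end{remark}

\section{Maps of order four on collapsing spheres} \label{sec:four}

In this section, we show that Theorem~\ref{theo:main} does not extend beyond involutions.
The metrics are the Cheeger deformations~\cite{cheeger} of the round metric along a circle action.
When $n=3$, they are the Berger spheres.

\begin{proof}[Proof of Theorem~\ref{theo:four}]
View $S^n$ as the unit sphere of $\HH\times\R^{n-3}$ with its round metric~$g$.
The circle acts by $e^{\mathbf{i}\theta}\cdot(q,y)=(e^{\mathbf{i}\theta}q,y)$, with Killing field~$\zeta$ of norm~$|q|$.
The quotient of the product of~$S^n$ and a circle of radius~$\varepsilon$ by the diagonal action is the sphere~$S^n$ with the metric
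\[
g_\varepsilon=g-\frac{g(\zeta,\cdot)^2}{\varepsilon^2+|q|^2}.
\]
By O'Neill's formula, $g_\varepsilon$ has nonnegative sectional curvature.
Its diameter is at most~$\pi$ since $g_\varepsilon\leq g$.
Its volume density with respect to~$g$ is $\varepsilon/\sqrt{\varepsilon^2+|q|^2}$, so its volume tends to zero with~$\varepsilon$.

The map $\alpha(q,y)=(\mathbf{j}q,-y)$ has order four, preserves~$g$ and sends $\zeta$ to~$-\zeta$.
Thus, it is an isometry of~$g_\varepsilon$.
The $g_\varepsilon$-distance between two points is at least the round distance between their orbits.
For every~$\theta$, we have
\[
\langle(e^{\mathbf{i}\theta}q,y),(\mathbf{j}q,-y)\rangle=-|y|^2\leq0.
\]
Therefore, $\disp(\alpha)\geq\frac{\pi}{2}$.
\end{proof}

\section{Involutions on the four-sphere} \label{sec:S4}

In this section, we construct the metrics of Theorem~\ref{theo:S4}.

\medskip

View $S^4$ as the unit sphere in the space of traceless symmetric real $3\times3$ matrices, with the action of $SO(3)$ by conjugation.
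Denote by $\lambda_1\geq\lambda_2\geq\lambda_3$ the eigenvalues of a matrix $A\in S^4$.
The orbits are the level sets of~$\lambda_2$, and the antipodal map $A\mapsto-A$ changes the sign of~$\lambda_2$.
There are two singular orbits, $\Sigma_-=\{\lambda_1=\lambda_2\}$ and $\Sigma_+=\{\lambda_2=\lambda_3\}$, both diffeomorphic to~$\RP^2$.
The other orbits are copies of $SO(3)/(\Z_2\times\Z_2)$.
The eigenline of~$\lambda_1$ defines a map $\ell:S^4\setminus\Sigma_-\to\RP^2$.
Away from the singular orbits, the lines $\ell(A)$ and $\ell(-A)$ are orthogonal.

Let $\sigma_1,\sigma_2,\sigma_3$ be the left-invariant forms on~$SO(3)$ dual to the rotations of unit angular speed around the three eigenlines.
We consider invariant metrics on~$S^4$, and denote by~$t$ an arclength parameter on the orbit space, increasing from~$\Sigma_-$ to~$\Sigma_+$.
Outside a neighborhood of~$\Sigma_-$, our metrics have the form
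\begin{equation} \label{eq:biaxial}
dt^2+c(t)^2\sigma_1^2+a(t)^2(\sigma_2^2+\sigma_3^2).
\end{equation}
Note that $\sigma_2^2+\sigma_3^2$ is the pullback by~$\ell$ of the metric of curvature one on~$\RP^2$.

\begin{lemma} \label{lem:disp}
Suppose that an invariant metric on~$S^4$ has the form~\eqref{eq:biaxial} with $a\geq1$ on an interval of principal orbits of length one.
Then, after pulling back the metric by an equivariant diffeomorphism, the antipodal map has displacement at least~$\frac12$.
\end{lemma}

\begin{proof}
Translate~$t$ so that the interval is $[-\frac12,\frac12]$.
Using an equivariant diffeomorphism, we can assume that $\lambda_2$ is an odd function of~$t$ on this interval.
Consider a path from $A$ to~$-A$.
If $|t(A)|\geq\frac14$, the path crosses the region $\{|t|\leq\frac14\}$ and its length is at least~$\frac12$.
If $|t(A)|\leq\frac14$ and the path leaves the region $\{|t|\leq\frac12\}$, the same bound holds.
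In the remaining case, the path is at least as long as its image under~$\ell$.
This image joins two orthogonal lines, so its length is at least~$\frac{\pi}{2}$.
\end{proof}

Let $e_0,\dots,e_3$ be the orthonormal frame dual to $dt$, $c\sigma_1$, $a\sigma_2$, $a\sigma_3$, and set
\[
m=\frac{c}{2a^2} \quad\mbox{and}\quad \beta=m\left(\frac{c'}{c}-\frac{a'}{a}\right).
\]
By the Gauss and Codazzi equations, the curvature operator of~\eqref{eq:biaxial} splits into three blocks.
Up to the sign of the off-diagonal entries, they are
\begin{equation} \label{eq:blocks}
\begin{pmatrix} -\dfrac{c''}{c} & 2\beta \\[2mm] 2\beta & \dfrac{1-a'^2}{a^2}-3m^2 \end{pmatrix}
\quad\mbox{and}\quad
\begin{pmatrix} -\dfrac{a''}{a} & \beta \\[2mm] \beta & m^2-\dfrac{a'c'}{ac} \end{pmatrix}.
\end{equation}
The first one acts on the span of $e_0\wedge e_1$, $e_2\wedge e_3$.
The second one acts both on the span of $e_0\wedge e_2$, $e_3\wedge e_1$ and on the span of $e_0\wedge e_3$, $e_1\wedge e_2$.

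\medskip

Both constructions end with the same piece, which we call the \emph{cap}.
Start from constant values $a\geq1$ and $c=c_0\leq1$.
Keep them on an interval of length one, so that Lemma~\ref{lem:disp} applies.
On a further interval $[t_+-1,t_+]$, keep $a$ constant and let $c$ be a smooth concave function, equal to~$c_0$ near $t_+-1$ and to $2(t_+-t)$ near~$t_+$.
The fibers of~$\ell$ in a principal orbit have length~$\pi c$, so the metric closes up smoothly along~$\Sigma_+$.
On the cap, the diagonal entries in~\eqref{eq:blocks} are nonnegative and $|2\beta|=|c'|/a^2\leq2$.
Thus, $\sec\geq-2$.
The volume of the cap is $O(a^2c_0)$.

\begin{proof}[Proof of Theorem~\ref{theo:S4}]
We start with the class~\eqref{S4sec}.
Grove and Ziller~\cite[\S2]{GZ} proved that a tubular neighborhood of a singular orbit of codimension two in a cohomogeneity one manifold carries an invariant metric with $\sec\geq0$ which is a product near the boundary, the boundary metric being induced by a given bi-invariant metric.
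Apply this result to~$\Sigma_-$ and scale lengths by $\varepsilon\in(0,1)$.
Near the boundary, the metric has the form~\eqref{eq:biaxial} with $a=c=\varepsilon$.

Extend it over an interval of length $\log(1/\varepsilon)+O(1)$ by
\[
c=\varepsilon \quad\mbox{and}\quad a=\varepsilon e^{\phi(t)},
\]
where $\phi$ goes from $0$ to $\log(1/\varepsilon)$, is constant near both ends, and satisfies $0\leq\phi'\leq1$ and $|\phi''|\leq1$.
Then attach the cap with $a=1$ and $c_0=\varepsilon$.

On the middle piece, $\beta=-m\phi'$, and $a^{-2}\geq4m^2$ since $c\leq a$.
Thus, the two matrices in~\eqref{eq:blocks} are bounded from below by
\[
\begin{pmatrix} 4\phi'^2 & -2m\phi' \\ -2m\phi' & m^2 \end{pmatrix}-4I
\quad\mbox{and}\quad
\begin{pmatrix} \phi'^2 & -m\phi' \\ -m\phi' & m^2 \end{pmatrix}-3I.
\]
In each expression, the first term is positive semidefinite.
Hence, $\sec\geq-4$ on the whole sphere.
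The total volume is $O(\varepsilon\log(1/\varepsilon))$ as $\varepsilon\to0$, and the displacement is at least~$\frac12$ by Lemma~\ref{lem:disp}.
It remains to multiply all lengths by two.

\medskip

For the class~\eqref{S4ric}, we use the Atiyah--Hitchin metric; see~\cite{AH} and~\cite{GM}.
This is a complete invariant Ricci-flat metric on $S^4\setminus\Sigma_+$.
In a suitable radial coordinate~$r$, it differs from the Ricci-flat Taub--NUT metric
\[
\Big(1-\frac2r\Big)\big(dr^2+r^2(\sigma_2^2+\sigma_3^2)\big)+4\Big(1-\frac2r\Big)^{-1}\sigma_1^2
\]
by terms which decay exponentially as $r\to\infty$, together with their derivatives.

Scale lengths by~$\varepsilon$ and let $R=\varepsilon r$.
Keep the Atiyah--Hitchin metric on the region $\{R\leq1\}$, whose volume is~$O(\varepsilon)$.
On $\{1\leq R\leq2\}$, pass to the Taub--NUT metric with a cutoff function.
Because of the exponential decay, the Ricci curvature on this region tends to zero with~$\varepsilon$.

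On $\{2\leq R\leq3\}$, the scaled Taub--NUT metric has the form~\eqref{eq:biaxial}, where $dt/dR$, $a$ and $c/\varepsilon$ converge smoothly to $1$, $R$ and~$2$.
Modify it on this region so that $a=3$ and $c=2\varepsilon$ near $R=3$, keeping $\log a$ and $\log(c/\varepsilon)$ bounded in the $C^2$-norm independently of~$\varepsilon$.
By~\eqref{eq:blocks}, the curvature is uniformly bounded there.
Finally, attach the cap with $a=3$ and $c_0=2\varepsilon$.

The resulting metrics on~$S^4$ have volume~$O(\varepsilon)$ and Ricci curvature uniformly bounded from below.
Their diameters are uniformly bounded, since this is true both of the length of the orbit space and of the diameter of~$\Sigma_+$.
By Lemma~\ref{lem:disp}, the displacement is at least~$\frac12$.
Scaling by a large fixed factor gives the desired metrics.
\end{proof}

\begin{remark} \label{rem:cone}
Both constructions rely on the map from~$S^4$ to the cone over~$\RP^2$ which sends~$A$ to the point with radius $\lambda_1-\lambda_2$ and direction~$\ell(A)$.
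This map identifies no pair of antipodal points, although its target is a three-dimensional Alexandrov space.
Its fiber over the vertex is the projective plane~$\Sigma_-$, which has homology in degree $2>n-k=1$.
This is the phenomenon that Proposition~\ref{prop:local} rules out under the assumptions of Theorem~\ref{theo:main}.
\end{remark}

\end{document}
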